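\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{question}[theorem]{Question}
\newtheorem{lettertheorem}{Theorem}
\newtheorem{lettercorollary}[lettertheorem]{Corollary}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\F}{\mathrm{F}}
\newcommand{\A}{\mathrm{A}}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
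\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Boone--Higman embeddings of normal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which pairs $(\Gamma,N)$, with $\Gamma$ a finitely generated group and $N$ a normal subgroup, admit the embeddings that appear in the relative Boone--Higman conjectures of Fournier-Facio, Wu, and Zaremsky. The pair embeds in a finitely presented relatively simple group if and only if $\Gamma$ is recursively presented and $\Gamma/N$ has co-recursively enumerable word problem. It embeds in a finitely presented abstract twisted Brin--Thompson group if and only if $\Gamma$ is recursively presented and $\Gamma/N$ is isomorphic to a group of computable permutations, and in this case the target can be taken of type $\F_\infty$. Neither $\Gamma$ nor $\Gamma/N$ needs to have solvable word problem. We deduce answers to three questions of the same authors, and show that abstract twisted Brin--Thompson groups are not universal among finitely presented relatively simple groups.
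\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Boone and Higman \cite{BH74} asked whether every finitely generated group with solvable word problem embeds in a finitely presented simple group. OpenAI proved this in September 2026 \cite{OAIa}, even with a target of type $\F_\infty$ \cite{OAIb}. Earlier in the year, Fournier-Facio, Wu, and Zaremsky \cite{FFWZ} had introduced a relative version of the problem, in which the source and the target each carry a normal subgroup. In this paper we solve the relative problem for all finitely generated sources. The answer involves two computability conditions, both strictly weaker than solvability of the word problem.

\subsection{Normal pairs}
We use the terminology of \cite{FFWZ}. A \emph{normal pair} $(\Gamma,N)$ is a group with a normal subgroup, and finiteness properties of the pair refer to $\Gamma$ alone. The pair \emph{embeds} in $(G,K)$ if there is an injective homomorphism $\iota\colon\Gamma\to G$ with $\iota^{-1}(K)=N$. The pair $(G,K)$, or the group $G$, is \emph{relatively simple} if $K\ne G$ and $K$ contains every proper normal subgroup of $G$. An action of $G$ on a non-empty set $S$ has \emph{type $[\A_n]$} if $G$ has finitely many orbits on $S^n$ and the stabilizer of each finite $T\subseteq S$, including $T=\emptyset$, has type $\F_{n-|T|}$. It has \emph{type $[\A_\infty]$} if this holds for all $n$.

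Extending \cite{BZ22}, the paper \cite{FFWZ} associates to any action $G\curvearrowright S$ an \emph{abstract twisted Brin--Thompson group} $SV_G$. This group acts on $C^S$, where $C=\{0,1\}^\N$, and the kernel of that action is denoted $SK_G$.

\begin{cit}[{\cite[Theorems 3.6 and 4.1, Lemma 5.2]{FFWZ}}]\label{cit:tbt}
The pair $(SV_G,SK_G)$ is relatively simple, and $(G,\ker(G\curvearrowright S))$ embeds in it. The group $SV_G$ is finitely presented if and only if the action has type $[\A_2]$, and is of type $\F_\infty$ if and only if the action has type $[\A_\infty]$.
\end{cit}

The main embedding result of \cite{FFWZ}, Theorem~5.1 there, says that if $\Gamma$ is a finitely presented simple group then $(\Gamma,\{1\})$ embeds in $(G,\ker(G\curvearrowright S))$ for some action of type $[\A_2]$. The relative Boone--Higman conjectures \cite[Conjectures 1.7 and 1.8]{FFWZ} ask for this, or just for a finitely presented relatively simple target, whenever $\Gamma$ has solvable word problem. Both now follow from \cite{OAIa}, which gives a little more. Suppose that $\Gamma$ is recursively presented and that $\Gamma/N$ has solvable word problem. Then $\Gamma$ embeds in a finitely presented group $U$ \cite{Hig61}, and $\Gamma/N$ embeds in a group $G_1$ with a faithful action of type $[\A_2]$ \cite[Theorem~1.2]{OAIa}. So $(\Gamma,N)$ embeds in $(G_1\times U,U)$. As far as we know this is the best previous result. No larger class of pairs can be reached with targets $(G,K)$ of these kinds for which $G/K$ is finitely presented, since then $G/K$ has solvable word problem (see Section~\ref{sec:comp}).

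\subsection{Embeddings}
We write r.e.\ for recursively enumerable. A finitely generated group has \emph{co-r.e.\ word problem} if the words representing non-trivial elements form an r.e.\ set. Our first result identifies the pairs that have a relatively simple target.

\begin{lettertheorem}\label{thm:A}
A finitely generated normal pair $(\Gamma,N)$ embeds in a finitely presented relatively simple pair if and only if $\Gamma$ is recursively presented and $\Gamma/N$ has co-r.e.\ word problem.
\end{lettertheorem}

Taking $\Gamma$ free, we see that a finitely generated group embeds in the simple quotient of a finitely presented relatively simple group exactly when it has co-r.e.\ word problem.

For twisted Brin--Thompson targets the condition is different. Let $\Rec(\N)$ denote the group of computable permutations of $\N$.

\begin{lettertheorem}\label{thm:B}
For a finitely generated normal pair $(\Gamma,N)$ the following are equivalent.
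\begin{enumerate}
\item $\Gamma$ is recursively presented and $\Gamma/N$ is isomorphic to a subgroup of $\Rec(\N)$.
\item $(\Gamma,N)$ embeds in $(G,\ker(G\curvearrowright S))$ for an action of type $[\A_2]$.
\item $(\Gamma,N)$ embeds in $(G,\ker(G\curvearrowright S))$ for a highly transitive action of type $[\A_\infty]$ on an infinite set.
\item $(\Gamma,N)$ embeds in a finitely presented pair $(SV_G,SK_G)$.
\item $(\Gamma,N)$ embeds in a pair $(SV_G,SK_G)$ of type $\F_\infty$.
\end{enumerate}
\end{lettertheorem}

For $N=\{1\}$ both conditions say that $\Gamma$ has solvable word problem, so the theorems contain \cite[Theorem~5.1]{FFWZ} and the two relative conjectures. They do not give a new proof of the absolute Boone--Higman conjecture, since our targets have kernels. We also do not know whether the target in Theorem~\ref{thm:A} can always be taken of type $\F_\infty$ (Question~\ref{q:Finfty}).

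\subsection{Consequences}
The first three items below answer Questions 5.7, 5.8, and 5.9 of \cite{FFWZ}, respectively.

\begin{lettercorollary}\label{cor:C}\leavevmode
\begin{enumerate}
\item Every finitely presented pair $(SV_G,SK_G)$ embeds in $(G',\ker(G'\curvearrowright S'))$ for some action of type $[\A_\infty]$.
\item There is an action $G\curvearrowright S$ of type $[\A_\infty]$, with kernel $K$, such that $G/K$ and the simple group $SV_G/SK_G$ are not recursively presented.
\item For this action, neither $(G,K)$ nor $(SV_G,SK_G)$ embeds in a finitely presented pair $(G',K')$ with $K'$ finitely normally generated, if $(G',K')$ is required to be relatively simple or $K'$ to be the kernel of an action of type $[\A_2]$.
\item There is a finitely presented relatively simple pair that embeds in no finitely presented pair $(SV_G,SK_G)$.
\end{enumerate}
\end{lettercorollary}

\subsection{Methods}
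The target in Theorem~\ref{thm:A} is a Steinberg group over a finitely presented algebra. Steinberg groups are used for embedding problems in \cite{CK26,OAIa}, and Higman's theorem for algebras goes back to \cite{Bel78}. The new difficulty is that we can certify that an element is non-trivial in $\Gamma/N$, but never that it is trivial. In particular we cannot use a word problem algorithm, on which the construction in \cite{OAIa} rests. We build the algebra in two steps that need only the available certificates. The second step uses isometries in the manner of Cuntz's simplicity proof \cite{Cun77}.

For Theorem~\ref{thm:B} we first put any finite set of computable permutations into an action of a finitely presented group with finitely generated stabilizers. The passage to type $[\A_\infty]$ uses the ascending HNN criterion of \cite{OAIb} and the universal group of \cite{OAIc}. From those papers we also take the formula that realizes the criterion's idempotents, and the plan of making the group and its stabilizers ascending HNN extensions. Our endomorphism is different: it is defined on the whole symmetric group and is idempotent up to conjugacy, as in \cite{FH93}. Theorem~\ref{thm:A} and the equivalence of (i), (ii), and (iv) in Theorem~\ref{thm:B} use no result of \cite{OAIa,OAIb,OAIc}.

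\subsection*{Outline}
Section~\ref{sec:comp} shows that our conditions are necessary. Section~\ref{sec:alg} constructs the algebras, and Section~\ref{sec:st} proves Theorem~\ref{thm:A}. Section~\ref{sec:act} constructs actions with finitely generated stabilizers, and Section~\ref{sec:fin} proves Theorem~\ref{thm:B}. Corollary~\ref{cor:C} is proved in Section~\ref{sec:cons}.

\section{Computability}\label{sec:comp}

In this section we prove the easy directions. Finitely generated subgroups of finitely presented groups are recursively presented, so only the conditions on $\Gamma/N$ need attention. The first lemma is one half of Kuznetsov's algorithm, as in \cite[Appendix~A]{FFWZ}.

\begin{lemma}\label{lem:kuz}
If $(P,K)$ is finitely presented and relatively simple, then $P/K$ has co-r.e.\ word problem.
\end{lemma}

\begin{proof}
A word $w$ lies outside $K$ if and only if adding the relation $w=1$ to $P$ gives the trivial group. This is an r.e.\ condition.
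\end{proof}

\begin{lemma}\label{lem:computable}
If $G\curvearrowright S$ has type $[\A_2]$ and kernel $K$, then $G/K$ and $SV_G/SK_G$ embed in $\Rec(\N)$.
\end{lemma}

\begin{proof}
The set $S$ is a finite union of coset spaces $G/H$, where $H$ is finitely generated and has finitely many double cosets. Each double coset is represented by an r.e.\ set of words, and these sets partition the set of all words. Hence membership in $H$ is decidable, and $S$ can be numbered so that $G$ acts computably.

An element of $SV_G$ acts on each of finitely many basic open subsets of $C^S$ by deleting finitely many digits, permuting the coordinates by an element of $G$, and inserting finitely many digits. It therefore acts computably on the set of points with only finitely many non-zero digits. This set is countably infinite and dense, so $SV_G/SK_G$ acts faithfully on it. Finally, $G/K$ embeds in $SV_G/SK_G$.
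\end{proof}

Every finitely generated subgroup of $\Rec(\N)$ has co-r.e.\ word problem, since one can search for a point moved by a given word.

We will twice need to describe a computable function by finitely many equations. Say that $f\colon\N\to\N$ is obtained by \emph{general recursion} from $g_1,g_2,h_1,h_2$ if
\begin{equation}\label{eq:rec}
f\circ g_1=h_1,\qquad f\circ g_2=h_2\circ f,
\end{equation}
and every natural number has the form $g_2^k(g_1(n))$ with $k,n\ge0$.

\begin{cit}[J.~Robinson \cite{Rob68}]\label{cit:rob}
The total computable functions $\N\to\N$ form the smallest class that contains the zero function and the successor function and is closed under composition and general recursion.
\end{cit}

\section{Construction of the algebras}\label{sec:alg}

All algebras in this section are associative and unital, over $\Ft$. An algebra is \emph{recursively presented} if it is given by an r.e.\ set of generators and an r.e.\ set of relations. A \emph{term} is a non-commutative polynomial in the generators. We call an element $y$ \emph{full} if $ayb=1$ for some $a$ and $b$.

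\subsection{Making elements full}

\begin{proposition}\label{prop:full}
Let $(\Gamma,N)$ be finitely generated, with $\Gamma$ recursively presented and $\Gamma/N$ having co-r.e.\ word problem. There are a recursively presented algebra $A\supseteq\Ft[\Gamma]$ and a proper ideal $M$ of $A$ such that every element outside $M$ is full and $M\cap\Ft[\Gamma]=\ker(\Ft[\Gamma]\to\Ft[\Gamma/N])$.
\end{proposition}

\begin{proof}
Call a recursively presented algebra with a proper ideal \emph{effective} if the terms outside the ideal form an r.e.\ set. Let $A_0=\Ft[\Gamma]$ and let $M_0$ be the kernel in the statement. A sum of group words lies outside $M_0$ if and only if every partition of the words into pairs has a pair with distinct images in $\Gamma/N$. So $(A_0,M_0)$ is effective.

Given an effective $(A_i,M_i)$, form $A_{i+1}$ from $A_i$ by adding a generator $b$ and, for each term $y$ outside $M_i$, a generator $a_y$ and the relation $a_yyb=1$. This algebra is recursively presented. Let $I\subseteq M_i$ be an ideal of $A_i$ and put $W=A_i/I$. Let $\mathsf S(W)$ be the symmetric algebra of the vector space $W$, and let $k\supseteq W$ be its field of fractions. We make
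\[
\mathcal F(W)=k\otimes\bigoplus_{d\ge1}W^{\otimes d}
\]
into an $A_{i+1}$-module, using $k$-linear operators. The algebra $A_i$ acts by left multiplication on the first factor $W$. Put
\[
b(w_1\otimes\cdots\otimes w_d)=1_W\otimes w_1\otimes\cdots\otimes w_d,\qquad
a_y(w_1\otimes\cdots\otimes w_d)=\frac{w_1}{y}\,(w_2\otimes\cdots\otimes w_d),
\]
where $w_1/y$ is a scalar in $k$, and the second expression is zero if $d=1$. The relations $a_yyb=1$ hold. As an $A_i$-module, $\mathcal F(W)$ is a non-zero direct sum of copies of $W$, so its annihilator in $A_i$ is $I$. Taking $I=0$ shows that $A_i$ embeds in $A_{i+1}$. Now take $I=M_i$, and let $M_{i+1}$ be the annihilator of $\mathcal F(W)$ in $A_{i+1}$. Then $M_{i+1}\cap A_i=M_i$.

We check that $(A_{i+1},M_{i+1})$ is effective. A term lies outside $M_{i+1}$ if and only if it is non-zero on some tensor $w_1\otimes\cdots\otimes w_d$ of terms of $A_i$. Compute its value formally and clear the denominators, which are non-zero. The result is an explicit expression $\xi\in\mathsf S(W)\otimes\bigoplus_dW^{\otimes d}$ in finitely many terms $v_1,\dots,v_r$ of $A_i$. Let $Z\le\Ft^r$ be the space of linear relations among the $v_j$ in $W$. Let $Z_t$ be spanned by those $(\epsilon_j)$ for which $\sum\epsilon_jv_j$ has not been listed as lying outside $M_i$ by time $t$. Then $Z_t\supseteq Z$, with equality for large $t$. Since $\Ft^r/Z$ embeds in $W$, we have $\xi\ne0$ if and only if, for some $t$, the expression $\xi$ is non-zero when evaluated with $\Ft^r/Z_t$ in place of $W$. This is an r.e.\ condition.

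The algorithms for stage $i+1$ are obtained uniformly from those for stage $i$. Hence $A=\bigcup A_i$ is recursively presented, and $M=\bigcup M_i$ has the required properties.
\end{proof}

\subsection{A finite presentation}

Let $\Sigma$ be the set of eventually zero sequences in $\N$. We write $n\omega$ for the sequence $\omega$ with $n$ prefixed. For a vector space $X$ put $\widehat X=\Ft[\Sigma]\otimes X$. We will use elements satisfying the Leavitt relations
\begin{equation}\label{eq:leavitt}
s^*s=z^*z=1,\qquad s^*z=z^*s=0,\qquad ss^*+zz^*=1.
\end{equation}
Given these, put $s_n=z^ns$ and $s_n^*=s^*(z^*)^n$, so that $s_i^*s_j=\delta_{ij}$. For a word $\alpha=n_1\cdots n_k$ over $\N$, put $s_\alpha=s_{n_1}\cdots s_{n_k}$ and $s_\alpha^*=s_{n_k}^*\cdots s_{n_1}^*$.

\begin{proposition}\label{prop:fp}
Let $A$ be a recursively presented algebra and $\Gamma\le A^\times$ a finitely generated group. There is a finitely presented algebra $R\supseteq A$, with elements $s,z,s^*,z^*$ that satisfy \eqref{eq:leavitt} and commute with $\Gamma$, such that the following hold.
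\begin{enumerate}
\item Every $s_n$ commutes with $A$.
\item For each $y\in R$ there is $m$ such that, whenever $|\alpha|\ge m$, the element $ys_\alpha$ is a finite sum $\sum_\beta s_\beta c_\beta$ with $\beta$ non-empty and $c_\beta\in A$.
\item For each left $A$-module $X$ the space $\widehat X$ is an $R$-module, in which
\[
a(\omega\otimes x)=\omega\otimes ax\ \ (a\in A),\qquad s_n(\omega\otimes x)=n\omega\otimes x,\qquad s_i^*(n\omega\otimes x)=\delta_{in}\,\omega\otimes x.
\]
If $X$ is computable and the terms of $A$ act computably on it, uniformly in the term, then every element of $R$ acts computably on $\widehat X$.
\end{enumerate}
\end{proposition}

\begin{proof}
List the terms of $A$ computably as $a_0=1,a_1,a_2,\dots$. Fix a computable bijection $\langle\cdot,\cdot\rangle\colon\N^2\to\N$. Choose computable functions $\mathsf{add}$, $\mathsf{mul}$, and $\mathsf{rel}$ such that
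\[
a_{\mathsf{add}\langle i,j\rangle}=a_i+a_j,\qquad a_{\mathsf{mul}\langle j,i\rangle}=a_ia_j,
\]
and $\mathsf{rel}$ lists the indices of the terms that vanish in $A$. Let $\mathsf{left}$, $\mathsf{right}$, $\mathsf{flip}$, and $\mathsf{inc}$ send $\langle i,j\rangle$ to $i$, $j$, $\langle j,i\rangle$, and $\langle i+1,j\rangle$, and let $\mathsf{init}(j)=\langle0,j\rangle$. Fix derivations of these eight functions as in Citation~\ref{cit:rob}, and let $\mathcal E$ be the finite set of functions that occur in them.

The generators of $R$ are $s,z,s^*,z^*,\pi,\mu,\lambda,\kappa$, and $[f]$ for $f\in\mathcal E$. We first say how they are to act on $\widehat X$. The following act only on the factor $\Ft[\Sigma]$:
\[
s\colon\omega\mapsto0\omega,\qquad z\colon n\omega\mapsto(n+1)\omega,\qquad [f]\colon n\omega\mapsto f(n)\omega,\qquad \pi\colon ij\omega\mapsto\langle i,j\rangle\omega.
\]
Each of $s^*$ and $z^*$ inverts $s$ or $z$, respectively, on its image and kills the other basis vectors. The remaining generators act by
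\[
\mu(n\omega\otimes x)=\omega\otimes a_nx,\qquad \lambda(jn\omega\otimes x)=\kappa(\langle n,j\rangle\omega\otimes x)=j\omega\otimes a_nx.
\]
Besides \eqref{eq:leavitt} we impose the finitely many relations listed below. Each is immediately checked to hold on $\widehat X$, which will prove (iii).

For the zero function $O$ impose $[O]s=s$ and $[O]z=[O]$. For the successor function $f$ impose $[f]=z$. For each composition or general recursion in our derivations, impose the relation $[f\circ g]=[f][g]$, or the relations $[f][g_1]=[h_1]$ and $[f][g_2]=[h_2][f]$. Induction along the derivations gives $[f]s_n=s_{f(n)}$ in $R$, for all $f\in\mathcal E$ and all $n$.

Next impose
\[
\pi s=[\mathsf{init}],\quad \pi z=[\mathsf{inc}]\pi,\quad \lambda s=s\mu,\quad \lambda z=z\lambda,\quad \kappa\pi=\mu,\quad \kappa[\mathsf{flip}]\pi=\lambda,
\]
and put $\hat a_n=\mu s_n$. The first four relations give $\pi s_is_j=s_{\langle i,j\rangle}$ and $\lambda s_j=s_j\mu$. The last two then give
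\[
\hat a_ns_j=\kappa s_{\langle n,j\rangle}=\lambda s_js_n=s_j\hat a_n.
\]
Next impose
\[
\mu s=1,\qquad \mu[\mathsf{rel}]=0,\qquad \mu[\mathsf{add}]=\mu[\mathsf{left}]+\mu[\mathsf{right}],\qquad \mu[\mathsf{mul}]\pi=\mu\mu.
\]
Multiply the last three on the right by $s_n$, $s_{\langle i,j\rangle}$, and $s_js_i$, respectively, and note that $\mu\mu s_js_i=\mu\hat a_js_i=\hat a_i\hat a_j$. We find that $a_n\mapsto\hat a_n$ is a well-defined homomorphism $A\to R$. Finally, impose that $s,z,s^*,z^*$ commute with $\hat a_n$ for finitely many $n$ such that the $a_n$ generate $\Gamma$.

Since $\hat a_n$ acts on $\widehat X$ as $1\otimes a_n$, taking $X=A$ shows that $A\to R$ is injective. We have proved (i). The identities above also show that, for each generator $y$ and all $i,j$, the element $ys_is_j$ is zero or has the form $s_\beta c$ with $\beta$ non-empty and $c\in A$. So (ii) holds for a monomial of length $\ell$ with $m=\ell+1$, and hence it holds in general.
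\end{proof}

\begin{lemma}\label{lem:R}
In Proposition~\ref{prop:fp}, suppose that $M$ is a proper ideal of $A$ and that every element outside $M$ is full. Let $M_R$ be the annihilator of $\widehat{A/M}$ in $R$. Then $M_R\cap A=M$, and the following hold.
\begin{enumerate}
\item Every element of $R$ outside $M_R$ is full.
\item For each finite $Y\subseteq R$ there is $m$ such that, for each $\alpha$ of length $m$, we have $s_j^*Ys_\alpha=0$ for all but finitely many $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equality $M_R\cap A=M$ is clear, and (ii) is immediate from Proposition~\ref{prop:fp}(ii). Let $y\notin M_R$. For every $m$, the images of the $s_\alpha$ with $|\alpha|=m$ span $\widehat{A/M}$. So there is $\alpha$ with $ys_\alpha=\sum s_\beta c_\beta\notin M_R$, where the words $\beta$ are distinct. Some $c_\beta$ then lies outside $M$. Choose a letter $j$ that occurs in none of the words $\beta$. None of the words $\beta j$ is a prefix of another, so $s_{\beta j}^*\,y\,s_{\alpha j}=c_\beta$. As $c_\beta$ is full, so is $y$.
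\end{proof}

\section{Relative simplicity}\label{sec:st}

In this section we pass from algebras to groups. Let $R$ and $\Gamma$ be as in Proposition~\ref{prop:fp}, and let $P=\St_4(R)$. This group has generators $x_{ij}(r)$, for $1\le i\ne j\le4$ and $r\in R$, and relations
\begin{gather*}
x_{ij}(r)x_{ij}(r')=x_{ij}(r+r'),\qquad [x_{ij}(r),x_{jl}(r')]=x_{il}(rr')\quad(i\ne l),\\
[x_{ij}(r),x_{kl}(r')]=1\quad(i\ne l,\ j\ne k).
\end{gather*}
Our convention is $[g,h]=ghg^{-1}h^{-1}$. The group $P$ is perfect, and it is normally generated by $x_{ij}(r)$ whenever $r$ is full. We write $g\mapsto\bar g$ for the homomorphism to $\GL_4(R)$ that sends $x_{ij}(r)$ to $1+re_{ij}$. The group $P$ is finitely presented, by the following result.

\begin{cit}[{\cite[Theorem~3]{KM99}}]\label{cit:km}
If $R$ is a finitely presented unital associative ring and $n\ge4$, then $\St_n(R)$ is finitely presented.
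\end{cit}

Let $H\le P$ consist of those $h$ for which $\bar h=\diag(d_1,\dots,d_4)$ is diagonal and $hx_{ij}(r)h^{-1}=x_{ij}(d_ird_j^{-1})$ for all $i,j,r$. The subgroup $Z=\{h\in H\mid\bar h=1\}$ is central in $P$. The next lemma is the classical argument with a spare index \cite[Section~5]{Mil71}.

\begin{lemma}\label{lem:spare}
Fix $i\ne j$. If $h$ is a product of elements $x_{ij}(r)$ and $x_{ji}(r')$, and $\bar h$ is diagonal, then $h\in H$.
\end{lemma}

\begin{proof}
Choose $l\notin\{i,j\}$. By the defining relations, $h$ normalizes the column subgroup $\{\prod_kx_{kl}(r_k)\}$ and the row subgroup $\{\prod_kx_{lk}(r_k)\}$, and acts on them through $\bar h$. These two subgroups generate $P$, so conjugation by $h$ is the automorphism defined by the diagonal matrix $\bar h$.
\end{proof}

\subsection{Embedding the group}

For a binary word $v$, let $l_v\in R$ be obtained by substituting $s$ for $0$ and $z$ for $1$. Let $r_v$ be the product of the corresponding letters $s^*,z^*$ in the reverse order. For $u\in R^\times$ put $u_v=1+l_v(u-1)r_v$.

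\begin{lemma}\label{lem:theta}
There is an injective homomorphism $\theta\colon\Gamma\to P$ such that the matrix of $\theta(u)$ is $\diag(u_{00},1,1,1)$.
\end{lemma}

\begin{proof}
Consider the sums $\sum_il_{v_i}u_ir_{w_i}$, where $u_i\in\Gamma$ and each of $(v_i)$ and $(w_i)$ lists the leaves of a finite binary tree in some order. They form a subgroup $\Lambda\le R^\times$. It is a quotient of the labeled Thompson group $V(\Gamma)$, that is, of $SV_\Gamma$ with $S$ a point. Hence $\Lambda$ is perfect \cite[Theorem~6.2]{FFWZ}, and so is its subgroup $\Lambda_{00}=\{u_{00}\mid u\in\Lambda\}$. By Whitehead's lemma, each $\diag(u,1,1,1)$ with $u\in\Lambda$ is the matrix of a word in the $x_{12}(r)$ and $x_{21}(r)$. By Lemma~\ref{lem:spare}, the elements of $H$ with such matrices form a central extension $\widetilde\Lambda$ of $\Lambda$.

Let $\tau\in\widetilde\Lambda$ lift $l_{01}r_0+l_{00}r_{10}+l_1r_{11}$. For $u\in\Gamma$, let $\alpha(u)$ be a lift of $u_0=u_{00}u_{01}$. Then $\beta(u)=\tau\alpha(u)\tau^{-1}$ is a lift of $u_{01}$. The element $\theta(u)=\alpha(u)\beta(u)^{-1}$ lifts $u_{00}$ and is independent of the choice of $\alpha(u)$. Since $u_{01}$ centralizes $\Lambda_{00}$, taking commutators of lifts with $\beta(u)$ defines a homomorphism $\Lambda_{00}\to Z$. It is trivial because $\Lambda_{00}$ is perfect. So $\beta(u)$ commutes with every $\theta(u')$, and
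\[
\theta(uu')=\alpha(u)\theta(u')\beta(u)^{-1}=\theta(u)\theta(u').
\]
Finally, $\theta$ is injective because $r_{00}u_{00}l_{00}=u$.
\end{proof}

We record a consequence for use in Theorem~\ref{thm:B}.

\begin{corollary}\label{cor:higman}
Let $(\Gamma,N)$ satisfy Theorem~\ref{thm:B}(i). There are a finitely presented group $P\ge\Gamma$ and a homomorphism $P\to\Rec(\N)$ whose kernel meets $\Gamma$ in $N$.
\end{corollary}

\begin{proof}
Take $A=\Ft[\Gamma]$, and let $X=\Ft[\N]$ be the permutation module given by $\Gamma\to\Gamma/N\le\Rec(\N)$. Then $P=\St_4(R)$ acts by computable permutations on the countably infinite set $\widehat X^4$. The element $\theta(u)$ acts trivially if and only if $u$ acts trivially on $X$.
\end{proof}

\subsection{Normal subgroups}

\begin{proposition}\label{prop:relsimple}
In the situation of Lemma~\ref{lem:R}, let $K\le P$ consist of the elements whose matrix modulo $M_R$ is a scalar from the center of $R/M_R$. Then $(P,K)$ is relatively simple.
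\end{proposition}

\begin{proof}
Clearly $K$ is a proper normal subgroup. Let $L$ be a normal subgroup containing some $g\notin K$, and write $\bar g=(g_{pq})$. We show that $L=P$ in three steps. The symbol $\equiv$ denotes congruence modulo $M_R$.

\smallskip\emph{Step 1: $L$ contains an element with matrix $1+B$, where $B\not\equiv0$, $B^2=0$, and $Bs_\alpha=0$ for some $\alpha$.}
Apply Lemma~\ref{lem:R}(ii) to the set $Y$ consisting of $1$ and the entries of $\bar g^{\pm1}$. Let $|\alpha|=m$, let $j$ be so large that $s_j^*Ys_\alpha=0$, and let $c=s_\alpha rs_j^*$ with $r\in R$. For $i\ne l$, the element $[g,x_{il}(c)]\in L$ has matrix $1+B$ with
\[
B=\bar g\,ce_{il}\,\bar g^{-1}+ce_{il},
\]
and $B^2=0$ and $Bs_\alpha=0$. Suppose that $B\equiv0$ for all these choices. Comparing the $l$th columns of $\bar g\,ce_{il}$ and $ce_{il}\,\bar g$, and multiplying on the right by $s_j$, gives
\[
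g_{pi}s_\alpha r\equiv\delta_{pi}\,s_\alpha r\,t_{lj},\qquad\text{where }t_{lj}=s_j^*g_{ll}s_j.
\]
Take $p=i$ and compare with the case $r=1$. This shows that $t_{lj}$ is central modulo $M_R$ and that $t_{lj}\equiv s_\alpha^*g_{ii}s_\alpha$. Any two pairs $(i,\alpha)$ admit a common choice of $(l,j)$. So all these elements are congruent to one element $t$, and $(\bar g-t)s_\alpha\equiv0$ for every $\alpha$ of length $m$. The images of these $s_\alpha$ span $\widehat{A/M}$, so $\bar g\equiv t$. This contradicts $g\notin K$.

\smallskip\emph{Step 2: $L$ and $P$ have the same image in $\GL_4(R)$.}
Choose an entry $B_{ql}\notin M_R$, and indices $p\notin\{q,l\}$ and $k\notin\{p,l\}$. Direct computation gives
\[
[1+B,\,1+s_\alpha e_{pq}]=1+s_\alpha e_{pq}B,\qquad
[1+e_{lk},\,1+s_\alpha e_{pq}B]=1+s_\alpha B_{ql}e_{pk}.
\]
The element $s_\alpha B_{ql}$ lies outside $M_R$, so it is full. The claim follows.

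\smallskip\emph{Step 3: $L=P$.}
By Step 2, $L$ contains $x_{12}(1)w$ for some $w$ with $\bar w=1$. Write $w$ as a product of $m$ generators $x_{ij}(r)$, with $r$ in a finite set $Y\ni1$. Write $Y^t$ for the set of products of $t$ elements of $Y$. By Lemma~\ref{lem:R}(ii) there is an element $c=s_\alpha s_j^*$, necessarily full, with $cY^{2m+1}c=0$. For $t\le m$ let $J_t$ be the span of $Y^tcY^t$, so that $J_tYJ_t=0$. Let $H_t\le H$ consist of the elements whose diagonal entries lie in $1+J_t$. Let $D_t$ be generated by $H_t$ and all $x_{ij}(c')$ with $c'\in J_t$.

These generators commute modulo $Z\le H_t$. For $x_{ij}(c')$ and $x_{ji}(c'')$ this follows from Lemma~\ref{lem:spare}, and in the other cases it follows from $J_t^2=0$ and the definitions. So each element of $D_t$ has the form $\bigl(\prod_{i\ne j}x_{ij}(c_{ij})\bigr)h$ with $c_{ij}\in J_t$ and $h\in H_t$. The $c_{ij}$ are the off-diagonal entries of its matrix. Hence every element of $D_t$ with trivial matrix lies in $Z$.

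We claim that $xD_tx^{-1}\le D_{t+1}$ for $t<m$ and $x=x_{ij}(r)$ with $r\in Y$. For $h\in H_t$ we have $xhx^{-1}=x_{ij}(r+d_ird_j^{-1})h$, and $r+d_ird_j^{-1}\in J_{t+1}$. For $x_{kl}(c')$ with $(k,l)\ne(j,i)$, the claim follows from the defining relations. Finally, the element
\[
x\,x_{ji}(c')\,x^{-1}\cdot x_{ij}(rc'r)\,x_{ji}(c')
\]
has the diagonal matrix $1+rc'e_{ii}+c're_{jj}$, so it lies in $H_{t+1}$ by Lemma~\ref{lem:spare}. This proves the claim.

It follows that $[w,x_{23}(c)]$ lies in $D_m$. Its matrix is trivial, so it lies in $Z$. In $P/LZ$ we have $w=x_{12}(1)$, and therefore $x_{13}(c)=[x_{12}(1),x_{23}(c)]$ is trivial there. Since $c$ is full, $LZ=P$. Thus $P/L$ is abelian, and $L=P$ because $P$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The condition is necessary by Lemma~\ref{lem:kuz}. Conversely, take $(A,M)$ from Proposition~\ref{prop:full} and $R$ from Proposition~\ref{prop:fp}. The pair $(P,K)$ is finitely presented and relatively simple, and $\theta$ embeds $\Gamma$ in $P$. For $u\in\Gamma$, we have $\theta(u)\in K$ if and only if $u_{00}-1\in M_R$. This is equivalent to $u-1\in M$, and hence to $u\in N$.
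\end{proof}

\section{Finitely generated stabilizers}\label{sec:act}

The goal of this section is the following.

\begin{proposition}\label{prop:action}
Let $F$ be a finite subset of $\Rec(\N)$. There is a finitely presented group acting transitively on $\N$, with finitely generated point stabilizers, whose image in $\Sym(\N)$ contains $F$.
\end{proposition}

We use the following device, here and in Section~\ref{sec:fin}. Let $G$ act on $S$, let $G_0\le G$ act transitively, and let $o\in S$. Let $H$ be a subgroup with $\Stab_{G_0}(o)\le H\le\Stab_G(o)$. The projection $G/H\to S$ has a $G_0$-equivariant section $j$, given by $j(go)=gH$ for $g\in G_0$. Call $g\in G$ \emph{standard at} $x\in S$ if $gj(x)\in j(S)$, or equivalently if $gj(x)=j(gx)$. Three facts are immediate.
\begin{itemize}
\item If $g'$ is standard at $x$, then $gg'$ is standard at $x$ if and only if $g$ is standard at $g'x$.
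\item The set of points at which $g$ is standard is invariant under the centralizer of $g$ in $G_0$.
\item If every member of a generating set of $G$ is standard everywhere, then $j(S)=G/H$, and so $H=\Stab_G(o)$.
\end{itemize}

\subsection{Shears}

We identify $\N$ computably with $\Z^3$. A \emph{shear} is a permutation of $\Z^3$ that adds $f(x_j)$ to $x_i$, where $i\ne j$ and $f\colon\Z\to\Z$ is computable. Let $\delta$ be the indicator function of $\{0\}$. The next lemma is an effective version of a decomposition in the style of \cite{AK02}. We use Kent's theorem \cite{Ken62} that every proper normal subgroup of $\Rec(\N)$ consists of finitary permutations.

\begin{lemma}\label{lem:shears}
The shears generate $\Rec(\Z^3)$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the group they generate. For a decidable $T\subseteq\Z^3$, write $\Rec(T)$ for the group of computable permutations supported in $T$. Let $L$ be the first coordinate axis. Every $\pi\in\Rec(\Z)$ is induced on $L$ by a product $\tilde\pi$ of shears involving only $x_1$ and $x_2$:
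\[
(n,0,0)\mapsto(n,\pi n,0)\mapsto(0,\pi n,0)\mapsto(\pi n,\pi n,0)\mapsto(\pi n,0,0).
\]
So $\mathcal S\cap\Rec(L)$ is normal in $\Rec(L)$. Let $a$ and $b$ add $\delta(x_2)$ and $\delta(x_3)$ to $x_1$, respectively, and let $\pi$ interchange $2n$ and $2n+1$ for all $n$. Both $a$ and $\tilde\pi b\tilde\pi^{-1}$ preserve $L$, and their supports meet only in $L$. Their commutator is therefore supported in $L$, and it moves every point of $L$. By Kent's theorem $\Rec(L)\le\mathcal S$. The same holds for the other axes.

Let $T_i$ be the set of points for which $|x_i|=\max(|x_1|,|x_2|,|x_3|)$. Choose a computable $f$ with $f(n)\ge2|n|$ such that the intervals $[f(n)-|n|,f(n)+|n|]$ are pairwise disjoint. Let $h$ be a computable function equal to $n$ on the $n$th interval. Add $f(x_1)$ to $x_2$, and then add $f(x_2)$ to $x_3$. On the image of $T_1$ we now have $x_1=h(x_2)$ and $x_2=h(x_3)$, so two more shears carry it into the third axis. Hence $\Rec(T_1)\le\mathcal S$, and likewise for $T_2$ and $T_3$.

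It remains to show that $\Rec(T)$ and $\Rec(T')$ generate $\Rec(T\cup T')$ whenever $T,T'$ are decidable and $D=T\setminus T'$, $T'\setminus T$, and $I=T\cap T'$ are infinite. The usual argument \cite{DNT86} applies. Let $g\in\Rec(T\cup T')$. One of $T\setminus g(D)$ and $T'\setminus g(D)$ is infinite, so after composing with an element of $\Rec(T)$ or $\Rec(T')$ we may assume $g(D)\cap I=\emptyset$. Using $\Rec(T')$ we next move $g(D)$ onto a subset of $T$ with infinite complement in $T$. Using $\Rec(T)$ we then make $g$ the identity on $D$, so that $g\in\Rec(T')$.
\end{proof}

\subsection{Finitely many relations}

\begin{proof}[Proof of Proposition~\ref{prop:action}]
Let $G_0=\Z^3\rtimes\GL_3(\Z)$ and let $o$ be the origin. By a \emph{system} we mean the following data:
\begin{itemize}
\item a finite set $\mathcal E\ni\delta$ of computable functions $\Z\to\Z$;
\item a group $G$ obtained from $G_0$ by adding generators $u_f$ for $f\in\mathcal E$, and finitely many relations that hold when $u_f$ acts by adding $f(x_1)$ to $x_3$;
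\item a finitely generated subgroup $H$ with $\GL_3(\Z)\le H\le\Stab_G(o)$.
\end{itemize}
We always include the relations saying that $u_f$ commutes with the translations of $x_2$ and $x_3$. The set of points at which $u_f$ is standard then has the form $K_f\times\Z^2$. The sets $K_f$ can only grow when we add functions, relations, or generators of $H$. Let $u_f^{ij}$ be the conjugate of $u_f$ by a coordinate permutation that makes it add $f(x_j)$ to $x_i$. Each of the following can be achieved by a finite enlargement of a system.

\smallskip
(a) \emph{A given integer lies in $K_f$.} Add one generator to $H$. We always arrange that $0\in K_\delta$.

(b) \emph{If $f$ is affine then $K_f=\Z$, and if $f=g+h$ then $K_g\cap K_h\subseteq K_f$.} Equate $u_f$ with an element of $G_0$, or with $u_gu_h$.

(c) \emph{If $h=f\circ g$ then, for all $n\in K_g$, we have $n\in K_h$ if and only if $g(n)\in K_f$.} The element $w=(u_g^{21}u_h)^{-1}u_f^{32}u_g^{21}$ acts by adding $f(x_2+g(x_1))-h(x_1)$ to $x_3$. It fixes the plane $x_2=0$ pointwise, and this plane is the support of $u_\delta^{12}$. So we may add $w$ to $H$ and impose $[w,u_\delta^{12}]=1$. Since $u_\delta^{12}$ is standard on this plane, $w$ fixes $j(n,0,0)$ for every $n$. That is,
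\[
u_f^{32}u_g^{21}j(n,0,0)=u_g^{21}u_hj(n,0,0).
\]
For $n\in K_g$, the element $u_g^{21}$ permutes $j(\{n\}\times\Z^2)$. Hence the left side lies in $j(\Z^3)$ if and only if $g(n)\in K_f$, and the right side does if and only if $n\in K_h$.
\smallskip

Call a system \emph{complete} if $K_f=\Z$ for all $f\in\mathcal E$. In a complete system $H=\Stab_G(o)$. Call a function \emph{definable} if it occurs in a complete system. Finitely many complete systems can be merged into one. By Lemma~\ref{lem:shears}, it suffices to prove that every computable function is definable.

We have $\delta(2n)=\delta(n)$ and $\delta(2n+1)=0$, so (a)--(c) show that $\delta$ is definable. By (b) and (c), affine functions are definable, and so are sums and compositions of definable functions. The indicator function $\chi$ of the negative integers satisfies $\chi(2n)=\chi(2n+1)=\chi(n)$. It is therefore definable, on applying (a) at $0$ and $-1$. Hence so is $\nu(n)=\chi(n)-n-1$, which is the successor function for the enumeration $0,-1,1,-2,2,\dots$ of $\Z$.

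Suppose that $f$ is obtained from definable functions by the general recursion \eqref{eq:rec}. Add $f$ and $h=f\circ g_2=h_2\circ f$ to the system, and apply (c) to the three compositions. We get $g_1(\Z)\subseteq K_f\subseteq K_h$ and $g_2(K_h)\subseteq K_f$, so $K_f=K_h=\Z$. Citation~\ref{cit:rob}, transported to $\Z$ by the enumeration above, completes the proof.
\end{proof}

\begin{remark}\label{rmk:A2}
We can already deduce (ii) from (i) in Theorem~\ref{thm:B}. Take $P$ from Corollary~\ref{cor:higman}. Apply Proposition~\ref{prop:action} to the images of its generators, together with two computable permutations generating a highly transitive group. Impose the relations of $P$ on lifts of its generators. The resulting group $G$ has an action of type $[\A_2]$, and $(\Gamma,N)$ embeds diagonally in the pair given by $G\times P$ acting through $G$.
\end{remark}

\section{Higher finiteness properties}\label{sec:fin}

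In this section we finish the proof of Theorem~\ref{thm:B}. For $\ell\in\{2,3\}$ let $D_\ell$ be the binary Leavitt algebra over $\mathbb F_\ell$, defined by the relations \eqref{eq:leavitt}. Equality in $D_\ell$ is decidable. We need two external results.

\begin{cit}[{\cite[Section~2.1 and Theorem~2.2]{OAIb}}]\label{cit:torus}
There are finite sets of idempotents $\mathcal P_\ell\subseteq D_\ell$, each containing $1$, with the following property. Let $f$ be an injective endomorphism of a group $U$ that factors through a finitely presented group. Suppose that for each $\ell\in\{2,3\}$ there are endomorphisms $h_e$ of $U$, for $e\in\mathcal P_\ell$, such that $h_1=f$ and
\begin{equation}\label{eq:diagram}
[h_e(u),h_{e'}(u')]=1,\qquad h_{e+e'}(u)=h_e(u)h_{e'}(u)\qquad(u,u'\in U)
\end{equation}
whenever $e,e',e+e'\in\mathcal P_\ell$ and $ee'=e'e=0$. Then the ascending HNN extension of $U$ along $f$ has type $\F_\infty$.
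\end{cit}

\begin{cit}[{\cite[Theorem~1.1 and Corollary~1.2]{OAIc}}]\label{cit:univ}
Every finitely generated recursively presented group embeds in a group of type $\F_\infty$.
\end{cit}

\subsection{An endomorphism of the symmetric group}

Let $S=\N$ and $\Omega=\Sym(S)$. Write $\Omega_F$ for the pointwise stabilizer of a finite set $F$. Call an $\Omega$-set $X$ \emph{tame} if it is a decidable set of finite objects and the following holds: from $x\in X$ one can compute a finite set $\supp(x)\subseteq S$ such that $gx$ is determined by, and computable from, $x$ and the restriction of $g$ to $\supp(x)$. Call a tame $X$ \emph{universal} if every subgroup containing some $\Omega_F$ occurs as a point stabilizer in infinitely many orbits. For any set $X$ put
\[
\Phi(X)=\N\times\{\text{finite sets of finite sequences in }X\}.
\]
A permutation of $X$ induces one of $\Phi(X)$, and this defines a homomorphism.

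\begin{lemma}\label{lem:universal}\leavevmode
\begin{enumerate}
\item If $X$ is tame and contains a copy of the $\Omega$-set $S$, then $\Phi(X)$ is universal.
\item Any two universal $\Omega$-sets are isomorphic by a computable bijection.
\item A universal $\Omega$-set has computable automorphisms $z_1,z_2$ such that any two points with the same stabilizer lie in the same $\langle z_1,z_2\rangle$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Tameness is clear. Given a subgroup $L$, choose $F$ of least size with $\Omega_F\le L$. Since $\Omega_F$ and $\Omega_{F'}$ generate $\Omega_{F\cap F'}$, the group $L$ preserves $F$. The $L$-orbit of a sequence listing $F$ is then a finite set with stabilizer $L$. The factor $\N$ supplies infinitely many orbits.

(ii) Let $x,x'$ be points of tame sets, and put $F=\supp(x)\cup\supp(x')$. Fix a set $F'\supseteq F$ of twice the size. Every double coset $\Omega_Fg\Omega_F$ meets the finite group $\Sym(F')$. The conditions $gx=x$, $gx'=x'$, and $gx=x'$ depend only on this double coset, and so does the condition $\Stab(gx)=\Stab(x')$. We can therefore decide whether two points have the same stabilizer, whether they lie in the same orbit, and whether their orbits are isomorphic. We can also list the finitely many automorphisms of the orbit of $x$, which correspond to the points $gx$ with $\Stab(gx)=\Stab(x)$. An isomorphism of orbits is computable from its value at one point. Now match the orbits of the two sets back and forth.

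(iii) By (ii) we may take the set to be $\bigsqcup_QQ\times\Z$, where $Q$ runs through a computable list of representatives of the isomorphism types of orbits. Let $z_1$ translate $\Z$. Let $z_2$ act on $Q\times\{n\}$ by the $n$th automorphism of $Q$, counted cyclically. Two points of $Q$ with the same stabilizer differ by an automorphism, so these elements work.
\end{proof}

Fix a computable bijection $\Phi(S)\to S$. It turns the action of $\Omega$ on $\Phi(S)$ into an injective homomorphism $\varphi\colon\Omega\to\Omega$. We write $S_\varphi$ for $S$ with this action. The map $x\mapsto(0,\{(x)\})$ gives an injection $\eta\colon S\to S$ with $\varphi(g)\eta=\eta g$. The set $O$ of points fixed by $\varphi(\Omega)$ is infinite, decidable, and disjoint from $\eta(S)$.

By Lemma~\ref{lem:universal}(ii), any universal action of $\Omega$ on $S$ has the form $g\mapsto c\varphi(g)c^{-1}$ for some $c\in\Rec(S)$. We apply this in three cases.

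First, $\varphi^2$ describes the action on $\Phi(S_\varphi)$, so $\varphi^2(g)=c\varphi(g)c^{-1}$ for some $c\in\Rec(S)$.

Second, identify $S\times S$ computably with $S$, and let
\[
f_1(g)=\varphi(g)\times1,\qquad f_2(g)=1\times\varphi(g),\qquad f_3(g)=f_1(g)f_2(g).
\]
These actions are universal, so $f_i(g)=k_i\varphi(g)k_i^{-1}$ with $k_i\in\Rec(S)$.

Third, let $X_\ell=D_\ell\otimes\mathbb F_\ell[S]$. Following \cite{OAIc}, for $e\in\mathcal P_\ell$ let $g\in\Omega$ act on $X_\ell$ by $1+e\otimes(g-1)$. These actions satisfy \eqref{eq:diagram}. For $e\ne0$ the action is tame, and $\{e\otimes x\mid x\in S\}$ is a copy of $S$. Identify $\Phi(X_\ell)$ with $S$ by a computable bijection that carries the action for $e=1$ to $\varphi$. We obtain endomorphisms $h_e$ of $\Omega$ satisfying \eqref{eq:diagram}. Here $h_0$ is trivial, and for $e\ne0$ we have $h_e(g)=c_e\varphi(g)c_e^{-1}$ with $c_e\in\Rec(S)$ and $c_1=1$.

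Let $\widehat\Omega=\langle\Omega,t\mid tgt^{-1}=\varphi(g)\rangle$. It acts on the direct limit $\widehat S=\bigcup_{k\ge0}t^{-k}S$ of copies of $S$ along $\eta$. The element $t$ acts on $S$ as $\eta$, and $g(t^{-k}x)=t^{-k}\varphi^k(g)x$ for $g\in\Omega$.

\subsection{The action}

\begin{theorem}\label{thm:Ainfty}
Let $P$ be a finitely presented group and $\rho\colon P\to\Rec(S)$ a homomorphism. There are a group $\widehat G$ with a highly transitive action of type $[\A_\infty]$ on $\widehat S$, and a homomorphism $P\to\widehat G$ such that the kernel of the resulting action of $P$ is $\ker\rho$.
\end{theorem}

\begin{proof}
Fix $o\in O$. Choose the following computable permutations of $S$: an infinite cycle $b$ that is transitive on $S$, an infinite cycle $d$ with support $O$, the transposition $\tau$ of $o$ and $\eta(o)$, and automorphisms $z_1,z_2$ of $S_\varphi$ as in Lemma~\ref{lem:universal}(iii). Apply Proposition~\ref{prop:action} to these, together with $b'=\varphi(b)$, the transposition of $o$ and $bo$, the finitely many conjugators $c,k_i,c_e$, and the images of the generators of $P$. We obtain a finitely presented group $G_0$, which acts highly transitively on $S$. We denote chosen lifts to $G_0$ by the same letters, lifting $c_1$ to $1$.

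In $G_0*\langle t\rangle$ write $\phi(g)=tgt^{-1}$. Define $f_i(g)=k_i\phi(g)k_i^{-1}$, $h_e(g)=c_e\phi(g)c_e^{-1}$ for $e\ne0$, and $h_0(g)=1$. Let $Y_0$ and $W_0$ be finite generating sets of $G_0$ and $\Stab_{G_0}(o)$, and put
\[
Y=Y_0\cup\phi(Y_0),\qquad W=W_0\cup\tau\phi(W_0)\tau^{-1}.
\]
Let $\widehat G$ be the quotient of $G_0*\langle t\rangle$ by the following finitely many relations.
\begin{enumerate}
\item[(1)] $\phi^2(y)=c\phi(y)c^{-1}$ for $y\in Y$.
\item[(2)] The identities \eqref{eq:diagram} for $u,u'\in Y$.
\item[(3)] $\phi(b)=b'$, and $f_3(y)=f_1(y)f_2(y)$ for $y\in Y_0$.
\item[(4)] $z_1$, $z_2$, and $d$ commute with $\phi(Y)$.
\item[(5)] $\tau$ commutes with $\phi(W)$.
\item[(6)] The defining relations of $P$, on the lifts of its generators.
\end{enumerate}
All of these hold in $\widehat\Omega$. For (5), note that $W$ fixes $o$, so $\varphi(W)$ fixes both $\eta(o)$ and $o$. Thus $\widehat G$ acts on $\widehat S$. The action is highly transitive, since a power of $t$ moves any finite set into $S$. Relation (6) gives a homomorphism $P\to\widehat G$. It has the required property because $\Omega$ acts faithfully on $\widehat S$. From now on $G_0$ denotes its image in $\widehat G$, and $G=\langle Y\rangle\le\widehat G$.

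\smallskip\emph{Step 1: $\widehat G$ has type $\F_\infty$.}
By (1) we have $\phi(G)\le G$. Every relation has exponent sum zero in $t$, so $\widehat G$ is the ascending HNN extension of $G$ along $\phi$. Again by (1), there is a homomorphism $\widehat G\to G$ that restricts to $\phi$ on $G$ and sends $t$ to $c$. So $\phi\colon G\to G$ factors through the finitely presented group $\widehat G$. By (2), Citation~\ref{cit:torus} applies.

\smallskip\emph{Step 2: $\Stab_G(o)$ is generated by $W$.}
We use the device of Section~\ref{sec:act} for $G\curvearrowright S$, with $H=\langle W\rangle$. Fix $y\in Y_0$, and let $Z$ be the set of points at which $\phi(y)$ is standard. It suffices to show that $Z=S$.

By the choice of $W$, the formula $j'(go)=\phi(g)\tau^{-1}H$, for $g\in G_0$, gives a well-defined map $j'\colon S\to G/H$. By (3) we have $j'(b^ko)=(b')^kj(\eta o)=j(\eta b^ko)$, so $j'=j\eta$. Hence $\phi(y)j(\eta x)=j(\eta yx)$ for all $x\in S$, and $\eta(S)\subseteq Z$.

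Let $L(x)\le\Omega$ denote the stabilizer of $x$ in $S_\varphi$. By (4), the set $Z$ is invariant under $z_1$ and $z_2$. So there is a family $\mathcal Z$ of subgroups such that $x\in Z$ if and only if $L(x)\in\mathcal Z$. Conjugating by $k_i\in G_0$, we see that $f_i(y)$ is standard at a point if and only if the stabilizer of that point for the action $f_i$ of $\Omega$ lies in $\mathcal Z$.

Consider a point $(x_1,x_2)$ with $L(x_2)\in\mathcal Z$. Then $f_2(y)$ is standard there. By (3), $f_3(y)$ is standard there if and only if $f_1(y)$ is standard at $(x_1,\varphi(y)x_2)$. In other words,
\[
\text{if }L(x_2)\in\mathcal Z,\text{ then}\qquad L(x_1)\cap L(x_2)\in\mathcal Z\iff L(x_1)\in\mathcal Z.
\]
Since $\eta(S)\subseteq Z$, the family $\mathcal Z$ contains $\Omega_F$ whenever $|F|=1$. By induction it contains $\Omega_F$ for every non-empty finite $F$. Every $L(x_1)$ contains such an $\Omega_F$, and choosing $x_2$ with $L(x_2)=\Omega_F$ gives $L(x_1)\in\mathcal Z$. Thus $Z=S$.

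\smallskip\emph{Step 3: the pointwise stabilizer in $\widehat G$ of a finite set $T\subseteq\widehat S$ is isomorphic to $\widehat G$.}
By high transitivity we may assume $T\subseteq O$. Write $G_T$ for the pointwise stabilizer of $T$ in $G$. By Step 2 and (5), $\tau$ commutes with $\phi(\Stab_G(o))$. For $x\in T$, choose $g\in G_0$ and $n\in\Z$ with $go=d^no=x$, and let $\tau_x$ be the conjugate of $\tau$ by $d^n\phi(g)$. Then $\tau_x$ acts on $S$ as the transposition of $\eta(x)$ and $x$. Using (4), it commutes with $\phi(\Stab_G(x))$. So
\[
t'=\Bigl(\prod_{x\in T}\tau_x\Bigr)t
\]
fixes $T$ pointwise and acts on $G_T$ by conjugation as $\phi$.

Every element of $\widehat G$ has the form $(t')^{-p}g(t')^q$ with $g\in G$ and $p,q\ge0$, and it fixes $T$ pointwise if and only if $g$ does. The stabilizer is therefore $\langle G_T,t'\rangle$, the ascending HNN extension of $G_T$ along $\phi$. On the other hand $\phi(G)\le G_T$, because $T\subseteq O$. So $\widehat G=\langle G_T,t\rangle$ is this same ascending HNN extension.

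\smallskip
Setwise stabilizers of finite sets contain the pointwise stabilizers with finite index. By Steps 1 and 3 the action has type $[\A_\infty]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (i). Corollary~\ref{cor:higman} and Theorem~\ref{thm:Ainfty} give a homomorphism $\Gamma\to\widehat G$ such that the kernel of the action of $\Gamma$ on $\widehat S$ is $N$. Embed $\Gamma$ in a group $U$ of type $\F_\infty$, using Citation~\ref{cit:univ}. The action of $\widehat G\times U$ on $\widehat S$ through the first factor has type $[\A_\infty]$, and the diagonal embedding of $\Gamma$ proves (iii).

The implications (iii)$\Rightarrow$(ii) and (v)$\Rightarrow$(iv) are trivial. Citation~\ref{cit:tbt} gives (iii)$\Rightarrow$(v) and (ii)$\Rightarrow$(iv). Finally, (iv)$\Rightarrow$(i) follows from Citation~\ref{cit:tbt} and Lemma~\ref{lem:computable}.
\end{proof}

\section{Consequences}\label{sec:cons}

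In this section we prove Corollary~\ref{cor:C}. The last item rests on Morozov's answer to a question of Higman.

\begin{cit}[\cite{Mor00}]\label{cit:morozov}
There is a finitely generated group with co-r.e.\ word problem that does not embed in $\Rec(\N)$.
\end{cit}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
(i) By Citation~\ref{cit:tbt} and Lemma~\ref{lem:computable}, the pair satisfies Theorem~\ref{thm:B}(i).

(ii) It is well known that $\Rec(\N)$ has a finitely generated subgroup $Q$ with unsolvable word problem. For example, let $n_0,n_1,\dots$ computably list a non-recursive set $X\subseteq\Z$, and act on $\{1,2,3\}\times\Z\times\N$ as follows. Let $t$ translate the second coordinate. Let $a$ interchange $(1,0,m)$ and $(2,0,m)$ for all $m$, and let $b$ interchange $(2,n_m,m)$ and $(3,n_m,m)$ for all $m$. Then $t^nat^{-n}$ commutes with $b$ if and only if $n\notin X$.

Write $Q=F/N$ with $F$ free of finite rank, and apply Theorem~\ref{thm:B} to $(F,N)$. For the resulting action of type $[\A_\infty]$, both $G/K$ and $SV_G/SK_G$ contain $Q$ and have co-r.e.\ word problem. If either were recursively presented, then $Q$ would have solvable word problem.

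(iii) For such a pair, $G'/K'$ would be finitely presented and would contain $Q$. It has co-r.e.\ word problem by Lemma~\ref{lem:kuz} or Lemma~\ref{lem:computable}. This gives the same contradiction.

(iv) Write the group of Citation~\ref{cit:morozov} as $F/N$ with $F$ free of finite rank. By Theorem~\ref{thm:A}, the pair $(F,N)$ embeds in a finitely presented relatively simple pair. By Theorem~\ref{thm:B}, the latter embeds in no finitely presented $(SV_G,SK_G)$.
\end{proof}

Item (iv) shows that the targets of type $\F_\infty$ supplied by Theorem~\ref{thm:B} cannot serve for every pair in Theorem~\ref{thm:A}. This leaves the following open.

\begin{question}\label{q:Finfty}
Does every finitely presented relatively simple pair embed in a relatively simple pair of type $\F_\infty$?
\end{question}

\end{document}
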